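\documentclass[oneside]{amsart}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=black,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\R{\mathbb{R}}
\newcommand\E{\mathbb{E}}
\newcommand\p{\mathbb{P}}
\newcommand\1{\mathbf{1}}
\newcommand\ve{\varepsilon}
\newcommand\dK{d_{\mathrm K}}
\newcommand\ov[1]{\overline{#1}}
\newcommand\av[1]{\langle #1\rangle}

\title[Exact rates for the shape of the concave majorant]{Exact rates of convergence for the shape of the concave majorant of a L\'evy process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
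Bang, Gonz\'alez C\'azares and Mijatovi\'c proved a joint weak limit, as $T\to\infty$, for five shape statistics of the concave majorant on $[0,T]$ of a centred L\'evy process with finite variance. We find the exact order of the Kolmogorov distance in this limit under the same assumptions. For the length of the majorant we also drop the variance assumption. For every centred L\'evy process whose length is asymptotically normal, we identify the leading term of the error and bound the distance to the nearest normal law from above and below, up to absolute constants. The fastest possible rate is $(\log T)^{-1/2}$, and every process with finite variance attains it.
\end{abstract}

\keywords{concave majorant, L\'evy process, stick-breaking process, Berry--Esseen bound, Edgeworth expansion}

\maketitle

\section{Introduction and main results}

The convex hull of the graph of a random walk or a L\'evy process is a classical object (see~\cite{AKMV,GM,PU} and the references there). For a centred process with finite variance, the length of its upper boundary has Gaussian fluctuations, which are produced by only logarithmically many faces. Convergence is therefore slow, and the purpose of this paper is to determine the size of the error.

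Let $X$ be a real L\'evy process with Gaussian coefficient $\sigma_0^2$ and L\'evy measure $\nu$. Throughout, $X$ is not identically zero and is \emph{centred}, that is, $\E X_1=0$. Its concave majorant $C_T^\frown$ is the least concave function on $[0,T]$ that dominates $X$. It is piecewise linear. We write $\Upsilon_T$ for the length of its graph, $H_T$ for the number of its maximal linear pieces of horizontal length at least $1$, $\ov C_T^\frown$ for its supremum and $\gamma_T$ for the first time at which the supremum is attained.

Suppose first that $\sigma^2:=\E X_1^2<\infty$ and put $\Theta(T):=\frac12\int_\R y^2\log^+(T\wedge y^2)\,\nu(dy)$. The main theorem of Bang, Gonz\'alez C\'azares and Mijatovi\'c~\cite[Thm~1.1]{BGM} says that
\[
\zeta_T:=\bigg(\frac{\Upsilon_T-T-\frac{\sigma^2}{2}H_T+\Theta(T)}{\sqrt{\log T}},\
\frac{H_T-\log T}{\sqrt{\log T}},\ \frac{\ov C_T^\frown}{\sqrt T},\ \frac{C_T^\frown(T)}{\sqrt T},\ \frac{\gamma_T}{T}\bigg)
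\]
converges in law to $\zeta:=(\sigma^2N_1/\sqrt2,\,N_2,\,\sigma\ov B_1,\,\sigma B_1,\,\rho)$. Here the standard normal variables $N_1,N_2$ and the standard Brownian motion $B$ are independent, and $B$ attains its maximum $\ov B_1$ over $[0,1]$ at time $\rho$.

Our first result gives the exact rate in this limit. Let $\dK(U,U')$ be the supremum distance between the distribution functions of the random vectors $U$ and $U'$.

\begin{theorem}\label{thm:five}
Assume that $\sigma^2<\infty$ and set
\[
\delta_T:=\frac{1+\Theta(\log T)}{\sqrt{\log T}}+\frac{\Theta(T)}{\log T}.
\]
There are constants $0<c<C<\infty$, depending on the law of $X$, such that
\[
c\,\delta_T\le \dK(\zeta_T,\zeta)\le C\,\delta_T\qquad\text{for all sufficiently large }T.
\]
\end{theorem}

The function $\Theta$ is bounded exactly when $\int y^2\log^+|y|\,\nu(dy)<\infty$, which gives the following.

\begin{corollary}
If $\sigma^2<\infty$, then $\dK(\zeta_T,\zeta)=O(1/\sqrt{\log T})$ if and only if $\int y^2\log^+|y|\,\nu(dy)<\infty$. The distance is never $o(1/\sqrt{\log T})$.
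\end{corollary}

Either term of $\delta_T$ can dominate. If $\int_{|y|>r}y^2\nu(dy)$ has order $(\log r)^{-\beta}$ with $\beta\in(0,1)$, then $\delta_T$ has order $(\log T)^{-\beta}$ for $\beta<1/2$ and $(\log\log T)^{1-\beta}/\sqrt{\log T}$ for $\beta\ge1/2$.

For the length, a better normalisation removes these losses, and the variance may then be infinite. Define
\[
V(x):=\sigma_0^2+\int_\R(y^2\wedge x^2)\,\nu(dy)\quad(x>0),\qquad
W(x):=\frac32\int_1^xV(r)^2\,\frac{dr}{r}\quad(x\ge1),
\]
and consider the condition
\begin{equation}\label{eq:star}
V(x)^2/W(x)\to0\qquad\text{as }x\to\infty.
\end{equation}
It says that $xW'(x)/W(x)\to0$, so it makes $W$ slowly varying. For large $T$ let $x_T$ be the largest solution of $x^4=T^2W(x)$, and put
\[
s_T:=\sqrt{W(x_T)}=\frac{x_T^2}{T},\qquad
\ve_T:=\frac{V(x_T)}{s_T},\qquad
\kappa_T:=\frac{15}{4s_T^3}\int_1^{x_T}V(r)^3\,\frac{dr}{r}.
\]
Under~\eqref{eq:star} we have $\ve_T\to0$ and $\kappa_T\le\frac52\ve_T$. Let $N$ be a standard normal variable with distribution function $\Phi$, let $M_T$ be any median of $\Upsilon_T$, and write
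\[
f(t,y):=\sqrt{t^2+y^2}-t,\qquad
\psi(x,z):=\Phi(x-z)-\Phi(x)+\big(\Phi(z)-\tfrac12\big)e^{-x^2/2}.
\]

\begin{theorem}\label{thm:exp}
Assume~\eqref{eq:star}. As $T\to\infty$, uniformly in $x\in\R$,
\begin{equation}\label{eq:exp}
\p(\Upsilon_T\le M_T+s_Tx)=\Phi(x)-\frac{\kappa_T}{6}x^2\Phi'(x)
+\int_0^T\!\!\int_\R\psi\Big(x,\frac{f(t,y)}{s_T}\Big)\nu(dy)\,dt+o(\ve_T).
\end{equation}
Moreover, there are absolute constants $0<c<C<\infty$ such that, for all $T$ beyond a threshold depending on $X$,
\begin{equation}\label{eq:two}
c\,\ve_T\le\inf_{a>0,\,b\in\R}\dK(\Upsilon_T,\,b+aN)\le\dK(\Upsilon_T,\,M_T+s_TN)\le C\,\ve_T.
\end{equation}
\end{theorem}

Assumption~\eqref{eq:star} excludes no centred process for which there is a normal limit to quantify.

\begin{proposition}\label{prop:nec}
If $(\Upsilon_T-b_T)/c_T$ converges in law to $N$ for some $b_T\in\R$ and $c_T>0$, then~\eqref{eq:star} holds.
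\end{proposition}

The first correction in~\eqref{eq:exp} is the usual skewness term. The second is the effect of a single large jump. It has a universal shape in the domain of attraction of the normal law, that is, when $V$ is slowly varying. In that case~\eqref{eq:star} holds by~\cite[Prop.~1.5.9a]{BGT}.

\begin{corollary}\label{cor:DA}
Suppose that $V$ is slowly varying. Put $\lambda_T:=(V(x_T)-V(s_T))/(2s_T)$ and $\Psi(x):=\int_0^\infty\psi(x,z)z^{-2}dz$. Then, uniformly in $x$,
\[
\p(\Upsilon_T\le M_T+s_Tx)=\Phi(x)-\frac{\kappa_T}{6}x^2\Phi'(x)+\lambda_T\Psi(x)+o(\ve_T).
\]
If $\sigma^2<\infty$, then $s_T^2\sim\frac34\sigma^4\log T$ and, with no further assumption,
\[
\lim_{T\to\infty}\sqrt{\log T}\;\dK(\Upsilon_T,\,M_T+s_TN)=\frac{5}{3e\sqrt{6\pi}}.
\]
\end{corollary}

\begin{remark}
\textbf{(i)} Under~\eqref{eq:star} we have $\log x_T\sim\frac12\log T$. Since $W(x)\le\frac32V(x)^2\log x$, it follows that $\ve_T\ge(2+o(1))/\sqrt{3\log T}$. So no centred process, however normalised, has a rate faster than $(\log T)^{-1/2}$.

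\noindent\textbf{(ii)} If $V(x)\sim(\log x)^\beta$ with $\beta>0$, the variance is infinite, but $\ve_T$, $\kappa_T$ and $\lambda_T$ all have order $(\log T)^{-1/2}$. Both corrections are then visible. If $V(x)\sim\exp((\log x)^\beta)$ with $\beta\in(0,1)$, the rate drops to $(\log T)^{-(1-\beta)/2}$.

\noindent\textbf{(iii)} Theorem~\ref{thm:exp} reaches beyond the domain of attraction of the normal law. For instance, $\nu=\sum_{k\ge1}2^ky_k^{-2}\delta_{y_k}$ with $y_k=\exp(2^k)$ satisfies~\eqref{eq:star}, although $V$ is not slowly varying.
\end{remark}

\subsection{Overview of the proofs}

Let $(U_n)$ be independent uniform variables on $(0,1)$, independent of $X$. Put $L_0:=1$, $\ell_n:=U_nL_{n-1}$, $L_n:=L_{n-1}-\ell_n$, and
\[
t_n:=T\ell_n,\qquad \xi_n:=X_{TL_{n-1}}-X_{TL_n}.
\]
The main theorem of~\cite{GM}, which extends~\cite{PU} to all L\'evy processes, says that $C_T^\frown$ has the law of the function obtained by arranging the segments $(t_n,\xi_n)$ in order of decreasing slope. We call these segments \emph{faces} and work with this version of $C_T^\frown$, so that
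\begin{equation}\label{eq:SB}
\big(\Upsilon_T-T,\ \ov C_T^\frown,\ C_T^\frown(T),\ \gamma_T\big)
=\sum_{n\ge1}\big(f(t_n,\xi_n),\ \xi_n^+,\ \xi_n,\ t_n\1_{\{\xi_n>0\}}\big).
\end{equation}

For Theorem~\ref{thm:five} we apply the Berry--Esseen inequality conditionally on $\ell=(\ell_n)$. The term $\Theta(\log T)$ comes from the conditional mean, and the term $\Theta(T)/\log T$ from the conditional variance. For the last three coordinates we exchange the faces for Brownian ones, one at a time. The influence of the $k$th face decays geometrically, so no factor $\log\log T$ is lost.

For Theorem~\ref{thm:exp} we compare the faces with a Poisson process. A first-order comparison would produce an error as large as the term we are looking for. Lemma~\ref{lem:prod} shows that, for characteristic functions, the error is in fact of second order. The Poisson exponent is then expanded by a Lindeberg interpolation. The two corrections in~\eqref{eq:exp} cannot cancel, because one test function sees both with the same sign.

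\subsection{Connections with the literature}

The closest earlier results are~\cite[Thm~1.1]{BGM} and the central limit theorem for the length of the convex minorant of a random walk due to Alsmeyer, Kabluchko, Marynych and Vysotsky~\cite{AKMV}. Both assume finite variance and give no rate. We know of no earlier rate in either setting. Conditioning on the sticks, and separating the long faces from the others, are ideas of~\cite{BGM}. A first-order comparison with a Poisson process is used in~\cite{AKMV}. Both papers use the integrability against $dt/t$ of the error in the central limit theorem at time $t$, and so do we. For L\'evy processes this is the subject of~\cite{BGM2}, where the condition $\int y^2\log^+|y|\,\nu(dy)<\infty$ also appears.

Sharp Berry--Esseen estimates for deterministic additive functions of random permutations are due to Manstavi\v{c}ius~\cite{Man} and Zacharovas~\cite{Zac}. Lemma~\ref{lem:prod} is a continuous relative of their mean value estimates. It is proved with Wirsing's integral equation for multiplicative functions (see~\cite{GS}). Obtaining two-sided rates from a leading term, without moment assumptions, is the approach developed for independent sums by Hall~\cite{Hall}; see also~\cite{HB}.

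Section~\ref{sec:five} proves Theorem~\ref{thm:five}. Section~\ref{sec:gen} proves Theorem~\ref{thm:exp}, Corollary~\ref{cor:DA} and Proposition~\ref{prop:nec}.

\section{Proof of Theorem~\ref{thm:five}}\label{sec:five}

In this section $\sigma^2<\infty$, $T$ is large, and the constants in $\lesssim$ and $O(\cdot)$ depend only on the law of $X$. Put $s:=\sqrt{\log T}$ and $\vartheta(r):=\int_{|y|>r}y^2\nu(dy)$. By Fubini's theorem,
\begin{equation}\label{eq:Theta}
2\Theta(T)=\int_1^T\vartheta(\sqrt t)\,\frac{dt}{t}=o(s^2).
\end{equation}
The symbol $\beta_T$ denotes any quantity of the form $O(1/s)+o(\Theta(T)/s^2)$. Note that $\beta_T=O(\delta_T)$ and $\delta_T\to0$. Define
\[
K_T:=\#\{n:t_n\ge1\},\qquad A_T:=\sum_{n\ge1}f(t_n,\xi_n)-\frac{\sigma^2}{2}K_T.
\]
Let $\zeta_T'$ be $\zeta_T$ with $H_T$ replaced by $K_T$. Its first two coordinates are $(A_T+\Theta(T))/s$ and $(K_T-s^2)/s$.

\subsection{Properties of the stick-breaking process}

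Let $\Xi_T$ be the unordered collection of faces. The law of $\ell$ is invariant under size-biased permutation~\cite[Ch.~3]{Pit}. Hence a face picked with probability $t_n/T$ has a uniform length $t$, and the other faces then form a copy of $\Xi_{T-t}$. Iterating gives, for any L\'evy process and measurable $h\ge0$,
\begin{multline}\label{eq:Mecke}
\E\sum_{n_1,\dots,n_j\text{ distinct}}h\big((t_{n_i},\xi_{n_i})_{i\le j},\ \text{the other faces}\big)\\
=\int_{u_1+\dots+u_j<T}\E\,h\big((u_i,X^{(i)}_{u_i})_{i\le j},\ \Xi_{T-u_1-\dots-u_j}\big)\prod_{i\le j}\frac{du_i}{u_i},
\end{multline}
where the $X^{(i)}$ are independent copies of $X$, independent of $\Xi$. Write $\av a:=\int_0^Ta(t)\,dt/t$. For $a\ge0$, formula~\eqref{eq:Mecke} yields $\E(\sum_na(t_n))^2\le\av{a^2}+\av a^2$. Splitting a general $a$ with $\av{|a|}<\infty$ into its positive and negative parts, we get
\begin{equation}\label{eq:var}
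\E\sum_na(t_n)=\av a,\qquad \operatorname{Var}\sum_na(t_n)\le2\av{a^2}.
\end{equation}

\begin{lemma}\label{lem:poi}
The law of $K_T$ is within $\pi^2/(6\log T)$ of the Poisson law with mean $\log T$ in total variation. In particular, $\dK((K_T-s^2)/s,N)\lesssim1/s$.
\end{lemma}

\begin{proof}
A Poisson process on $(0,\infty)$ with intensity $dt/t$ cuts every interval $[0,y]$ into a stick-breaking process. In this coupling $K_y$ is non-decreasing in $y$, and $\E K_y=\log^+y$. Let $\lambda=\log T$. By the Stein--Chen method~\cite[Lem.~1.1.1]{BHJ}, it suffices to bound $\E[\lambda g(K_T+1)-K_Tg(K_T)]$ for bounded $g$ with increments at most $1/\lambda$ in modulus. By~\eqref{eq:Mecke} this expectation equals $\int_1^T\E[g(K_T+1)-g(K_{T-t}+1)]\,dt/t$. Its modulus is at most $\lambda^{-1}\int_0^T|\log(1-t/T)|\,dt/t=\pi^2/(6\lambda)$.
\end{proof}

\subsection{A conditional Berry--Esseen bound}

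Define
\[
\mu_j(t):=\E[(f(t,X_t)\wedge s)^j],\qquad a_1(t):=\mu_1(t)-\tfrac{\sigma^2}2\1_{\{t\ge1\}},\qquad a_2:=\mu_2-\mu_1^2.
\]
Since $f(t,y)\le\min\{|y|,y^2/(2t)\}$, the function $a_1$ is bounded uniformly in $T$.

\begin{lemma}\label{lem:mom}
We have $\av{\mu_3}+\av{a_2^2}\lesssim s^2$, $\av{|a_1|}\lesssim1+\Theta(T)$ and $\av{a_1^2}=O(1)+o(\Theta(T))$. Moreover,
\begin{gather}
\av{a_1}+\Theta(T)=\tfrac12\Theta(s^2)+s\beta_T,\label{eq:mean}\\
\sigma^2\Theta(T)-O(s)\le\tfrac12\sigma^4s^2-\av{a_2}\le2\sigma^2\Theta(T)+O(s).\label{eq:variance}
\end{gather}
\end{lemma}

\begin{proof}
For $t\ge1$ put
\[
r=r_t:=\sqrt{t(t\wedge s)},\qquad v_t:=\sigma^2-\vartheta(r),\qquad p_t:=\int y^2\min\{y^2/r^2,\,r/|y|\}\,\nu(dy).
\]
Then $p_t\le\sigma^2$. Since $dt/t\le2\,dr/r$, Fubini's theorem gives $\int_1^Tp_t\,dt/t\le3\sigma^2$. Write $X_t=X'+X''$, where $X''$ is the compensated sum of the jumps of modulus greater than $r$. Then $\E|X''|\le2tp_t/r$. As $(\partial_yf)^2\le\min\{1,2f/t\}$, the function $h:=f(t,\cdot)\wedge s$ has Lipschitz constant at most $\sqrt2\,r/t$. Hence
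\[
\mu_j(t)=\E[h(X')^j]+O(s^{j-1}p_t),\qquad j=1,2,3.
\]
The cumulants of $X'$ satisfy $c_1=0$, $c_2=tv_t$, $c_4\le t^2(t\wedge s)p_t$, $c_3^2\le c_2c_4$ and $c_6\le r^2c_4$. So $\Gamma:=X'^2/(2t)$ has
\[
\E\Gamma=\tfrac12v_t,\qquad\E\Gamma^2=\tfrac34v_t^2+O((t\wedge s)p_t),\qquad\E\Gamma^3\lesssim1+s^2p_t.
\]
From $0\le\Gamma-f(t,X')\le\Gamma^2/(2t)$ we get
\[
0\le\Gamma-h(X')\le\frac{\Gamma^2}{2t}+\frac{\Gamma^3}{s^2},\qquad 0\le\Gamma^2-h(X')^2\le\frac{\Gamma^3}t+\frac{\Gamma^3}s.
\]
Therefore
\begin{align*}
a_1(t)&=-\tfrac12\vartheta(r_t)+O(t^{-1}+s^{-2}+p_t),\qquad\mu_3(t)\lesssim1+s^2p_t&&(t\ge1),\\
a_2(t)&=\tfrac12v_t^2+O(s^{-1}+sp_t)&&(t\ge s).
\end{align*}
For the remaining $t$ we use $\mu_1\le\sigma\sqrt t$, $\mu_2\le\sigma^2t$ and $\mu_3\le s\sigma^2t$. Since $\vartheta(r_t)\le\vartheta(\sqrt t)\to0$, integration and~\eqref{eq:Theta} give the first three claims.

Changing variables in~\eqref{eq:Theta} shows that
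\[
\int_1^s\vartheta(r_t)\frac{dt}t=\Theta(s^2),\qquad\int_s^T\vartheta(r_t)\frac{dt}t=2\Theta(Ts)-2\Theta(s^2).
\]
Also $0\le\Theta(Ts)-\Theta(T)\le\frac12\vartheta(\sqrt T)\log s\le\Theta(T)s^{-2}\log s$. This proves~\eqref{eq:mean}. Finally,
\[
\tfrac12\sigma^4s^2-\av{a_2}=\frac12\int_s^T(\sigma^2+v_t)\,\vartheta(r_t)\frac{dt}t+O(s),
\]
which gives~\eqref{eq:variance} because $0\le v_t\le\sigma^2$ and $\Theta(s^2)=O(\log s)$.
\end{proof}

\begin{proposition}\label{prop:pair}
\textup{(a)} We have $\dK(A_T,\,\av{a_1}+\av{a_2}^{1/2}N)\le\beta_T$.

\noindent\textup{(b)} The first two coordinates of $\zeta'_T$ are jointly within $O(\delta_T)$ of those of $\zeta$ in the distance $\dK$.
\end{proposition}

\begin{proof}
Replacing every $f(t_n,\xi_n)$ by $f(t_n,\xi_n)\wedge s$ alters $A_T$ with probability at most $\av{\mu_3}/s^3\lesssim1/s$. Given $\ell$, the altered variable is a series of independent terms, with mean $M:=\sum_na_1(t_n)$ and variance $S^2:=\sum_na_2(t_n)$. Note that $\av{a_2}\sim\sigma^4s^2/2$. By the Berry--Esseen inequality~\cite[XVI.5]{Fel}, the Kolmogorov distance between its conditional law and the normal law with mean $M$ and variance $\av{a_2}$ is
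\[
\lesssim s^{-3}\sum_n\mu_3(t_n)+s^{-2}|S^2-\av{a_2}|.
\]
(The bound is trivial if $S^2<\av{a_2}/2$.) By~\eqref{eq:var} and Lemma~\ref{lem:mom}, its expectation is $O(1/s)$. Thus, uniformly in $x$ and $y$,
\[
\p(A_T\le x,\,K_T\le y)=\E\Big[\Phi\Big(\frac{x-M}{\av{a_2}^{1/2}}\Big)\1_{\{K_T\le y\}}\Big]+O(1/s).
\]
Expand $\Phi$ to second order around $M=\av{a_1}$. Since $\operatorname{Var}(M)/s^2\le\beta_T$, the right-hand side is
\[
\Phi\Big(\frac{x-\av{a_1}}{\av{a_2}^{1/2}}\Big)\p(K_T\le y)+O\big(s^{-1}|\operatorname{Cov}(M,\1_{\{K_T\le y\}})|\big)+\beta_T.
\]
Taking $y=\infty$ proves (a). By~\eqref{eq:Mecke} the covariance equals
\[
\int_0^Ta_1(t)\big[\p(K_{T-t}+\1_{\{t\ge1\}}\le y)-\p(K_T\le y)\big]\frac{dt}t.
\]
For $t\le T/2$ the bracket is $O(1/s)$ by Lemma~\ref{lem:poi}. So the covariance is $O(1+\Theta(T)/s)$. Now (b) follows from Lemma~\ref{lem:poi}, \eqref{eq:mean} and~\eqref{eq:variance}.
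\end{proof}

The next lemma quantifies the comparison of $H_T$ with $K_T$ made in~\cite{BGM}.

\begin{lemma}\label{lem:merge}
We have $\dK(\zeta_T,\zeta_T')\le\beta_T$.
\end{lemma}

\begin{proof}
Unless $X$ is compound Poisson with drift, every $X_t$ with $t>0$ is diffuse~\cite[Thm~27.4]{Sato}. The slopes are then distinct and $H_T=K_T$.

Suppose that $X$ is compound Poisson with drift $\gamma$. The atoms of $X_t-\gamma t$ lie in a countable set that does not depend on $t$, and the ratios $t_n/t_m$, $n\ne m$, are diffuse. So $\gamma$ is the only slope that can repeat. Hence $|H_T-K_T|\le K^0+1$, where $K^0:=\#\{n:t_n\ge1,\ \xi_n=\gamma t_n\}$. We have $\p(X_t=\gamma t)\lesssim t^{-1/2}$ by~\cite[Lem.~48.3]{Sato}.

Let $I$ be an interval of length $|I|\ge1$. Proposition~\ref{prop:pair}(a) gives $\p(A_{T'}\in I)\le|I|\beta_T$, uniformly in $I$ and $T'\in[T/2,T]$. Apply~\eqref{eq:Mecke}, and use $\1_{\{\sum u_i>T/2\}}\le2\sum u_i/T$, to get
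\[
\p(K^0=j,\,A_T\in I)\le\E\Big[\binom{K^0}{j}\1_{\{A_T\in I\}}\Big]\le\frac{C^j}{j!}\big(|I|\beta_T+jT^{-1/2}\big).
\]
The same bound holds for $K_T$ in place of $A_T$, by Lemma~\ref{lem:poi}. On $\{K^0=j\}$, a given orthant can separate $\zeta_T$ from $\zeta_T'$ only if $A_T$ or $K_T$ lies in a deterministic interval of length $(\sigma^2+2)(j+1)$. Summing over $j\ge0$ finishes the proof.
\end{proof}

\subsection{The long faces and the proof of Theorem~\ref{thm:five}}

We need Bikelis' non-uniform bound~\cite{Bik,CS}. If $Y_i$ are independent and centred with total variance $1$, then
\[
\Big|\p\Big(\sum_iY_i\le z\Big)-\Phi(z)\Big|\le\frac{C}{1+z^2}\sum_i\E[Y_i^2(1\wedge|Y_i|)]
\]
for an absolute constant $C$. Apply it to $n$ increments of $X$ of duration $t/n$. The measures $ny^2\p(X_{t/n}\in dy)$ converge weakly to $t(\sigma_0^2\delta_0+y^2\nu(dy))$, so in the limit the sum is $O(\int y^2(1\wedge|y|/\sqrt t)\,\nu(dy))$. For $t\ge\sqrt T$ this integral is at most $\sigma^2T^{-1/8}+\vartheta(T^{1/8})$. By~\eqref{eq:Theta}, $\vartheta(T^{1/8})\le8\Theta(T)/s^2$. Hence
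\begin{equation}\label{eq:Bik}
\vartheta(\sqrt t)\lesssim\delta_T,\qquad|\p(X_t\le\sigma\sqrt t\,z)-\Phi(z)|\lesssim\frac{\delta_T}{1+z^2}\qquad(t\ge\sqrt T,\ z\in\R).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:five}]
\textbf{Step 1: the lower bound.} The Kolmogorov distance from a fixed non-degenerate normal law to a nearby normal law is comparable to the sum of the absolute differences of their means and variances. Applied to the first coordinate, Lemma~\ref{lem:merge}, Proposition~\ref{prop:pair}(a), \eqref{eq:mean} and~\eqref{eq:variance} therefore give
\[
\dK(\zeta_T,\zeta)\ge c\big(\Theta(s^2)/s+\Theta(T)/s^2\big)-C/s.
\]
The second coordinate of $\zeta_T$ lives on a lattice of span $1/s$, so also $\dK(\zeta_T,\zeta)\gtrsim1/s$. The two bounds together give $\dK(\zeta_T,\zeta)\gtrsim\delta_T$.

\textbf{Step 2: the last three coordinates.} Put $w(l,z):=(z^+,z,l\1_{\{z>0\}})$ and $Q_k:=\sum_{n\le k}w(\ell_n,\xi_n/\sqrt T)$. The last three coordinates of $\zeta'_T$ are $Q_\infty$. Take $B$ independent of $(X,\ell)$, and let $Q^B(l)$ consist of the supremum, the final value and the time of the supremum of $\sigma B$ on $[0,l]$. Define
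\[
R_k:=Q_k+Q^B(L_k),\qquad\Delta_k:=\dK(R_k,R_0).
\]
Then $R_0$ has the law of the last three coordinates of $\zeta$. Let $q:=2/3$, so that $\E\sqrt{\ell_k}=\E\sqrt{L_k}=q^k$. In the maximum norm,
\begin{equation}\label{eq:close}
\E|R_k-R_{k-1}|+\E|R_k-Q_\infty|\lesssim q^k.
\end{equation}
Let $k_*$ be the least integer with $q^{k_*/3}\le\delta_T$. Then $k_*=O(\log\log T)$ and $k_*^2\delta_T^{1/2}\to0$. Since $\E\ell_n^{-1/2}=\E L_n^{-1/2}=2^n$, for $k\le k_*$ the event $E_k:=\{\min(\ell_1,\dots,\ell_k,L_k)\ge T^{-1/2}\}$ fails with probability $O(T^{-1/5})$.

Fix an orthant $\mathcal O=\prod_{i\le3}(-\infty,o_i]$ and put $\partial_r\mathcal O:=(\mathcal O+(r,r,r))\setminus(\mathcal O-(r,r,r))$. A point within distance $r$ of both a point of $\mathcal O$ and a point outside $\mathcal O$ lies in $\partial_r\mathcal O$. Two coordinates of $R_0$ have bounded densities and the third has the arcsine law, so $\p(R_0\in\partial_r\mathcal O)\lesssim\sqrt r$. Let $R$ have the law of $R_k$ and let $\varrho\ge0$ be any random variable. Markov's inequality at the level $r=(\E\varrho)^{2/3}$ gives
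\begin{equation}\label{eq:anti}
\p(R\in\partial_\varrho\mathcal O)\lesssim(\E\varrho)^{1/3}+\Delta_k.
\end{equation}

For $1\le k\le k_*$ let $R(z):=Q_{k-1}+w(\ell_k,\sigma\sqrt{\ell_k}\,z)+Q^B(L_k)$. Then $R_k=R(\xi_k/(\sigma\sqrt{t_k}))$. By~\eqref{eq:SB} for Brownian motion, $R(N)$ has the law of $R_{k-1}$ when $N$ is independent of everything else. Each coordinate of $R(z)$ is non-decreasing in $z$. So $\{z:R(z)\in\mathcal O\}$ is a half-line, and its endpoint $z_*\in[-\infty,\infty]$ is conditionally independent of $\xi_k$ given $\ell$. By~\eqref{eq:Bik}, which also holds with a strict inequality inside the probability,
\[
|\p(R_k\in\mathcal O)-\p(R_{k-1}\in\mathcal O)|\lesssim\delta_T\,\E[(1+z_*^2)^{-1}]+T^{-1/5}.
\]
If $|z_*|\le q^{-k/4}$, then $R(N)\in\partial_\varrho\mathcal O$ with $\varrho=\sigma\sqrt{\ell_k}(q^{-k/4}+1+|N|)+\ell_k$. So~\eqref{eq:anti} gives $\E[(1+z_*^2)^{-1}]\lesssim q^{k/4}+\Delta_{k-1}$. Hence
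\[
\Delta_k\le(1+C\delta_T)\Delta_{k-1}+C\delta_Tq^{k/4}+CT^{-1/5}.
\]
As $\Delta_0=0$ and $k_*\delta_T\to0$, we conclude that $\Delta_k\lesssim\delta_T$ for all $k\le k_*$.

\textbf{Step 3: asymptotic independence.} Let $\chi$ be the indicator that the first two coordinates of $\zeta_T'$ lie in a given lower quadrant, and let $\pi_0$ be the corresponding probability for $\zeta$. Let $\mathcal F_k:=\sigma(t_n,\xi_n:n\le k)$ and $I_k:=\p(R_k\in\mathcal O\,|\,\mathcal F_k)$. By~\eqref{eq:close}, \eqref{eq:anti} and Step~2, for $1\le k\le k_*$,
\begin{equation}\label{eq:Ik}
y_k:=\E|I_k-I_{k-1}|\lesssim q^{k/3}+\delta_T,\qquad\E[\chi\1_{\{Q_\infty\in\mathcal O\}}]=\E[\chi I_{k_*}]+O(\delta_T).
\end{equation}

Given $\mathcal F_k$, the later faces form a copy of $\Xi_{T'}$ with $T'=TL_k$. On $E_k$ we have $T'\ge\sqrt T$, so $\delta_{T'}\lesssim\delta_T$. Both $\log T-\log T'$ and $\Theta(T)-\Theta(T')$ are $O(|\log L_k|)$. Proposition~\ref{prop:pair}(b) at the horizon $T'$ thus gives, on $E_k$,
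\[
|\E[\chi\,|\,\mathcal F_k]-\pi_0|\lesssim\delta_T+\frac1s\Big(k+|\log L_k|+\sum_{n\le k}f(t_n,\xi_n)\Big).
\]
Write $\xi_n=\xi_n'+\xi_n''$, where $\xi_n''$ is the compensated sum of the jumps of modulus greater than $\sqrt{t_n}$. Then $f(t_n,\xi_n)\le(\xi_n'^2+\xi_n''^2)/t_n$. On $E_k$, for $n\le k$, we have $\E[\xi_n'^4/t_n^2\,|\,\ell]\le3\sigma^4+\sigma^2$ and $\E[\xi_n''^2/t_n\,|\,\ell]=\vartheta(\sqrt{t_n})\lesssim\delta_T$. Also $\E|\log L_k|^2\lesssim k^2$ and $|I_k-I_{k-1}|\le1$. By the Cauchy--Schwarz inequality,
\[
|\E[(\chi-\pi_0)(I_k-I_{k-1})]|\lesssim\delta_Ty_k+\frac ks\big(y_k^{1/2}+\delta_T\big)+T^{-1/5}.
\]
By~\eqref{eq:Ik}, the sum over $k\le k_*$ is $O(\delta_T)$. Moreover $I_0$ is constant, $\E\chi=\pi_0+O(\delta_T)$ and $\E I_{k_*}=I_0+O(\delta_T)$. Hence $\E[\chi\1_{\{Q_\infty\in\mathcal O\}}]=\pi_0I_0+O(\delta_T)$, uniformly in the quadrant and the orthant. This says that $\dK(\zeta'_T,\zeta)\lesssim\delta_T$, and Lemma~\ref{lem:merge} completes the proof.
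\end{proof}

\section{The length without a variance assumption}\label{sec:gen}

From now on the constants in $\lesssim$ and $O(\cdot)$ are absolute unless stated otherwise. We write $\ov\nu(r):=\nu(\{|y|>r\})$. The function $V$ is non-decreasing, $V(x)/x^2$ is non-increasing, and $x^2\ov\nu(x)\le V(x)$. Since $\E|X_1|<\infty$, dominated convergence gives $V(x)=o(x)$.

\subsection{Products over the sticks}

\begin{lemma}\label{lem:prod}
Let $\chi:(0,T]\to\mathbb C$ be measurable, with $|\chi|\le1$ and $\av{|1-\chi|}<\infty$. Put $\theta:=\sup|1-\chi|$ and $G(y):=\E\prod_n\chi(y\ell_n)$. Then
\begin{enumerate}
\item[(a)] $|G(y)-G(y')|\le\theta(2+|\log(y/y')|)$ for $y,y'\in(0,T]$;
\item[(b)] $|G(T)-\exp\av{\chi-1}|\le4\theta^2$;
\item[(c)] $|G(T)|\le\exp(2-\av{1-|\chi|})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Set $\chi=1$ on $(T,\infty)$ and $h:=\chi-1$. Conditioning on $\ell_1$ gives $yG(y)=\int_0^y\chi(t)G(y-t)\,dt$. Also $|G|\le1$, and $G(0+)=1$ by~\eqref{eq:var}. Taking Laplace transforms and solving the resulting linear differential equation yields
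\begin{equation}\label{eq:Lap}
\lambda\int_0^\infty e^{-\lambda y}G(y)\,dy=\exp\int_0^Th(t)e^{-\lambda t}\frac{dt}t,\qquad\lambda>0.
\end{equation}
The average $A(y):=y^{-1}\int_0^yG$ satisfies
\begin{equation}\label{eq:GA}
yA'(y)=G(y)-A(y)=\frac1y\int_0^{y\wedge T}h(t)G(y-t)\,dt.
\end{equation}
This has modulus at most $\theta\min\{1,T/y\}$, which proves (a) for all $y,y'>0$. It also shows that $G(\infty)=A(\infty)$ exists. Letting $\lambda\to0$ in~\eqref{eq:Lap} gives $G(\infty)=\exp\av h$. Since $1/T=\int_T^\infty y^{-2}dy$, identity~\eqref{eq:GA} implies
\[
G(\infty)-G(T)=\int_T^\infty\frac1{y^2}\int_0^Th(t)\big[G(y-t)-G(T-t)\big]dt\,dy.
\]
By (a), the bracket is at most $\theta(2+\log(y/(T-t)))$ in modulus. Integrating gives (b).

For (c) we may assume $\chi\ge0$. Then $G(T)\le A(T)\le(e/T)\int_0^\infty e^{-y/T}G(y)\,dy$. Now use~\eqref{eq:Lap} and $\int_0^T(1-e^{-t/T})\,dt/t\le1$.
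\end{proof}

\subsection{The contribution of one face}\label{sec:face}

For $s>0$, the concave majorant of $(X_{st}/s)$ on $[0,T/s]$ has length $\Upsilon_T/s$, and the function $V$ of this process is $r\mapsto V(sr)/s$. We shall rescale in this way to reach a process and a horizon for which
\begin{equation}\label{eq:norm}
T\ge1,\qquad\ve:=V(\sqrt T)\le1,\qquad\eta:=\sqrt T\int_{|y|>\sqrt T}|y|\,\nu(dy)\le1.
\end{equation}
Assume~\eqref{eq:norm}. Put $m:=-\int_{|y|>\sqrt T}y\,\nu(dy)$ and, for $0<t\le T$,
\[
Z_t:=\frac{X_t-mt}{\sqrt t},\qquad\eta_t:=m\sqrt t,\qquad k_t(z):=f(t,\sqrt t\,z).
\]
Note that $|\eta_t|\le\eta\sqrt{t/T}$. We measure the contribution of a face by
\[
D_t:=\sqrt{t^2+X_t^2}-t\sqrt{1+m^2}=k_t(Z_t+\eta_t)-k_t(\eta_t).
\]
Let $D^{(n)}$ be the same function of $(t_n,\xi_n)$, so that $\sum_nD^{(n)}=\Upsilon_T-T\sqrt{1+m^2}$. We have $k_t(0)=k_t'(0)=0$, $0\le k_t''\le1$ and $(k_t')^2\le\min\{t,2k_t\}$. Consequently
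\begin{equation}\label{eq:D}
0\le D_t-k_t'(\eta_t)Z_t\le\tfrac12Z_t^2,\qquad|k_t'(\eta_t)|\le|\eta_t|,\qquad D_t\ge-\tfrac12,\qquad|D_t|\le|X_t-mt|.
\end{equation}

The variable $Z_t$ is infinitely divisible. Its L\'evy measure $\nu_t$ is the image of $t\nu$ under $y\mapsto y/\sqrt t$. It is the sum of a constant $d_t$, a centred part with variance $w_t$ and jumps bounded by $1$, and a compound Poisson part with larger jumps, where
\[
d_t:=-\sqrt t\int_{\sqrt t<|y|\le\sqrt T}y\,\nu(dy),\qquad w_t:=\sigma_0^2+\int_{|y|\le\sqrt t}y^2\nu(dy).
\]
Put $q_t:=|d_t|+\int(|z|^3\wedge1)\,\nu_t(dz)$. Then
\begin{equation}\label{eq:q}
w_t\le\ve,\qquad q_t\le2\ve,\qquad0\le V(\sqrt t)-w_t\le q_t,\qquad\int_0^Tq_t\frac{dt}t\le5\ve.
\end{equation}
The last bound follows from Fubini's theorem, $\int_0^{y^2}|y|t^{-1/2}dt=2y^2$ and $\int_0^T(|y|^3t^{-3/2}\wedge1)\,dt\le3(y^2\wedge T)$. Let $\|F\|_{C^j}$ be the largest supremum norm of $F,F',\dots,F^{(j)}$. Dynkin's formula and~\eqref{eq:q} give
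\begin{equation}\label{eq:Dyn}
|\E F(Z_t)-F(0)|\lesssim\ve\|F\|_{C^2}.
\end{equation}

Fix a smooth compactly supported function $\tau$ with $\tau(z)=z$ on $[-1,1]$. Define a measure $\Pi$ and a number $\mathcal W$ by
\[
\Pi(\varphi):=\int_0^T\E\varphi(D_t)\frac{dt}t,\qquad\mathcal W:=\int_1^TV(\sqrt t)^2\frac{dt}t.
\]

\begin{lemma}\label{lem:crude}
Assume~\eqref{eq:norm}. Then $|\E\tau(D_t)|+\E[D_t^2\wedge1]\lesssim\ve$ for $t\le T$, and $\E[D_t^2\wedge1]\lesssim\ve t$ for $t\le1$. Moreover,
\[
\Pi(z^2\wedge1)\lesssim\ve+\mathcal W,\qquad\Pi(|z|^3\wedge1)\lesssim\ve(1+\mathcal W).
\]
\end{lemma}

\begin{proof}
By~\eqref{eq:Dyn}, $|\E\tau(Z_t)|+\E[Z_t^2\wedge1]\lesssim\ve$. By~\eqref{eq:D}, both $|\tau(D_t)-k_t'(\eta_t)\tau(Z_t)|$ and $D_t^2\wedge1$ are $O(Z_t^2\wedge1)$. This gives the first claim.

Let $t\le1$. A jump of modulus greater than $1$ occurs before time $t$ with probability at most $\ve t$. With these jumps removed, $X_t-mt$ has variance at most $\ve t$ and mean at most $\ve t$ in modulus. The second claim now follows from~\eqref{eq:D}.

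For $j=2,3$, formula~\eqref{eq:D} gives $|D_t|^j\wedge1\lesssim(Z_t^{2j}\wedge1)+\eta_t^2(Z_t^2\wedge1)$. The cumulants of order at least $3$ of the centred part of $Z_t$ are at most $q_t$ in modulus. So are $d_t$ and the probability of a large jump. Hence $\E[Z_t^{2j}\wedge1]\lesssim w_t^j+q_t$. Integrate this over $[1,T]$ using~\eqref{eq:q}, and use the second claim on $(0,1]$.
\end{proof}

In particular $\Pi(|z|\wedge1)<\infty$, so Lemma~\ref{lem:prod} applies to the characteristic functions of $D_t$ and $\tau(D_t)$.

Until the end of the proof of Theorem~\ref{thm:exp}, we assume~\eqref{eq:star} and rescale by $s=s_T$. We keep the symbols $X,\nu,V,T$ for the rescaled objects and write $\kappa=\kappa_T$. Then $\ve=\ve_T\to0$, and for each fixed $t_0\in(0,1]$,
\begin{equation}\label{eq:facts}
\begin{gathered}
\eta\to0,\qquad T^{-1/2}=o(\ve),\\
\frac34\int_{t_0}^TV(\sqrt t)^2\frac{dt}t=1+o(\ve),\qquad\frac{15}8\int_{t_0}^TV(\sqrt t)^3\frac{dt}t=\kappa+o(\ve).
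\end{gathered}
\end{equation}
To check this, return for a moment to the original units. There
\[
\eta=\frac{x_T}{s_T}\int_{|y|>x_T}|y|\,\nu(dy)\le\frac2{s_T}\sum_{j\ge0}2^{-j}V(2^jx_T).
\]
This tends to $0$ by~\eqref{eq:star}, since $W(2^jx)\le2^jW(x)$ for large $x$. We have $\ve_T\ge V(1)/s_T$. The rescaled $T^{-1/2}$ is $s_T/x_T=o(1/s_T)$. The two integrals differ from $1$ and $\kappa$ by $O(W(s_T)/s_T^2)=o(1/s_T)$. This proves~\eqref{eq:facts}. In particular, \eqref{eq:norm} holds for large $T$, and $\mathcal W\to4/3$.

In rescaled units define the single-jump measure $J(\varphi):=\int_0^T\int\varphi(f(t,y))\,\nu(dy)\,dt$. It equals $\int_0^T\int\varphi(f(t,y)/s_T)\,\nu(dy)\,dt$ in the original units. From $f\le y^2/(2t)$ we get $J(z^2\wedge1)\le\ve$. The substitution $t=(y^2-z^2)/(2z)$ shows that
\begin{equation}\label{eq:j}
J(dz)=\frac{j(z)}{z^2}\,dz\quad(z>0),\qquad j(z):=\frac12\int_{z<|y|<\sqrt{z^2+2Tz}}(y^2+z^2)\,\nu(dy).
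\end{equation}
For smooth $\varphi$ on $[-1,\infty)$ with $\varphi(0)=\varphi'(0)=0$, put
\[
\|\varphi\|:=\max_{0\le i\le5}\,\sup_z\,(1+|z|)^{i/2}|\varphi^{(i)}(z)|,\qquad
\mathcal E(\varphi):=\Pi(\varphi)-\frac{\varphi''(0)}2-\frac{\kappa\varphi'''(0)}6-J(\varphi).
\]

\begin{proposition}\label{prop:Pi}
\textup{(a)} We have $\sup_{\|\varphi\|\le1}|\mathcal E(\varphi)|=o(\ve)$.

\noindent\textup{(b)} For $\varphi_x(z):=\Phi(x-z)-\Phi(x)+\tau(z)\Phi'(x)$ we have $\sup_{x\in\R}|\mathcal E(\varphi_x)|=o(\ve)$.
\end{proposition}

\begin{proof}
(a) Fix $t_0\in(0,1]$. Since $|\varphi(z)|\lesssim z^2\wedge1$, the times $t<t_0$ contribute $O(t_0\ve)$ to $\Pi(\varphi)$ by Lemma~\ref{lem:crude}. They also contribute $O(t_0\ve)$ to $J(\varphi)$, as $f\le|y|$. Now let $t\ge t_0$, and allow constants to depend on $t_0$.

For $|a|\le1$ put $F_a(z):=\varphi(k_t(z+a)-k_t(a))$, so that $\varphi(D_t)=F_{\eta_t}(Z_t)$. The derivatives of $k_t$ of orders $2$ to $5$ are bounded uniformly in $t\ge t_0$, and $(k_t')^2\le2k_t$. By the chain rule and the definition of $\|\varphi\|$, we get $\|F_0\|_{C^5}\lesssim1$ and $\|\partial_aF_a\|_{C^2}\lesssim1$. As $F_a(0)=0$, the bound~\eqref{eq:Dyn} gives
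\[
\E\varphi(D_t)=\E F(Z_t)+O(\ve|\eta_t|),\qquad F:=F_0.
\]

Let $Z(r)$ be the L\'evy process with $Z(1)$ distributed as $Z_t$, and let $Y_r:=Z(r)+\sqrt{(1-r)w_t}\,N$ with $N$ independent of it. Then $\frac d{dr}\E F(Y_r)=\E\mathcal AF(Y_r)$, where
\[
\mathcal AF(x):=d_tF'(x)+\int\Big[F(x+z)-F(x)-\big(zF'(x)+\tfrac12z^2F''(x)\big)\1_{\{|z|\le1\}}\Big]\nu_t(dz).
\]
Taylor's theorem gives $\|\mathcal AF\|_{C^2}\lesssim q_t$. Since $F(z)=O(z^4)$ at zero, $\mathcal AF(0)=\int F\,d\nu_t$. The bound~\eqref{eq:Dyn} holds for $Y_r$ for the same reason as for $Z_t$. Therefore
\[
\E F(Z_t)=\E F(\sqrt{w_t}\,N)+t\int\varphi(f(t,y))\,\nu(dy)+O(\ve q_t).
\]
From $k_t(z)=z^2/2+O(z^4/t)$, $\E N^4=3$ and $\E N^6=15$ we obtain
\[
\E F(\sqrt{w_t}\,N)=\frac{\varphi''(0)}2\cdot\frac34w_t^2+\frac{\varphi'''(0)}6\cdot\frac{15}8w_t^3+O(w_t^4+w_t^3/t).
\]
In the two main terms, $w_t$ may be replaced by $V(\sqrt t)$ at a cost $O(\ve q_t)$. Integrate against $dt/t$ over $[t_0,T]$. By~\eqref{eq:q} and~\eqref{eq:facts}, the errors add up to $O(\ve\eta+\ve^2)+o(\ve)=o(\ve)$. Letting $t_0\to0$ proves (a).

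(b) Fix $M\ge100$. The norms $\|\varphi_x\|$ are bounded over $x\le M$, so (a) covers these $x$. Let $x>M$ and $a:=\sqrt x$. Fix a smooth $h:\R\to[0,1]$ that equals $1$ on $[-1,1]$ and vanishes off $[-2,2]$, and put $h_a(z):=h(\sqrt{z^+}-a)$. Then $\|h_a\|\lesssim1$. If $z\ge0$ and $|\sqrt z-a|\ge1$, then $|z-x|\ge\sqrt z$. Hence $\|\varphi_x(1-h_a)\|\lesssim1$. Applying (a) to both functions gives, uniformly in $x>M$,
\[
|\mathcal E(\varphi_x)|\lesssim\Pi(h_a)+J(h_a)+o(\ve)=2J(h_a)+o(\ve).
\]
For $1\le z\le T$ we have $j(z)\le V(\sqrt{3Tz})\le3z\ve$. So $J(h_a)\lesssim\ve/a$ if $(a+2)^2\le T$. Otherwise $(a-2)^2>T/4$, and $J(h_a)\le T\ov\nu(T/4)\le4\eta/\sqrt T=o(\ve)$. Letting $M\to\infty$ proves (b).
\end{proof}

\begin{lemma}\label{lem:decay}
For every $M\ge1$ there is $c_M>0$ such that, for large $T$ and $|u|\le M/\ve$,
\[
\Big|\E\exp\Big(iu\sum_n\tau(D^{(n)})\Big)\Big|\le\exp(2-c_Mu^2).
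\]
\end{lemma}

\begin{proof}
Call $t\in[1,T]$ good if $w_t>0$, $q_t\le\sqrt\ve\,w_t^{3/2}$ and $\eta_t^2\le\sqrt\ve\,w_t$. Any other $t\in[1,T]$ has $w_t^2\le q_t+\sqrt\ve\,\eta_t^2$. By~\eqref{eq:q} and~\eqref{eq:facts}, the integral of $w_t^2\,dt/t$ over the good times therefore tends to $4/3$.

We have $|\log\E e^{ivZ_t/\sqrt{w_t}}+v^2/2|\lesssim(1+|v|^3)q_tw_t^{-3/2}$. So along any sequence of good times with $T\to\infty$, the variable $Z_t/\sqrt{w_t}$ converges in law to $N$, and $Y:=\tau(D_t)/w_t$ converges in law to $N^2/2$. Let $Y'$ be an independent copy of $Y$. It follows that there is $c_M>0$ such that, for large $T$ and all good $t$,
\[
\E\big[(Y-Y')^2\1_{\{|Y-Y'|\le1/M\}}\big]\ge6c_M.
\]
Let $\chi(t)=\E e^{iu\tau(D_t)}$. Since $|u|w_t\le M$, and $1-\cos y\ge y^2/3$ for $|y|\le1$, every good $t$ satisfies
\[
1-|\chi(t)|\ge\tfrac12\E\big[1-\cos(uw_t(Y-Y'))\big]\ge c_Mu^2w_t^2.
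\]
Now apply Lemma~\ref{lem:prod}(c).
\end{proof}

\subsection{The leading term}

\begin{proof}[Proof of Theorem~\ref{thm:exp}]
Put
\[
\Sigma:=\sum_nD^{(n)}-\Pi(\tau),\qquad\Sigma^\circ:=\sum_n\tau(D^{(n)})-\Pi(\tau).
\]
In the original units, $\Sigma$ differs from $\Upsilon_T/s_T$ by a constant. All estimates below are uniform in $x$.

\textbf{Step 1: the truncated sum.} By Lemma~\ref{lem:crude}, the function $\chi(t)=\E e^{iu\tau(D_t)}$ has $\theta\lesssim\ve(|u|+u^2)$, and $\Pi(|\tau|^3)\lesssim\ve$. By Proposition~\ref{prop:Pi}(a), $\Pi(\tau^2)=1+O(\ve)$. Hence
\[
r(u):=\Pi(e^{iu\tau}-1-iu\tau)+u^2/2=O\big(\ve(u^2+|u|^3)\big).
\]
Both $-u^2/2$ and $-u^2/2+r(u)$ have non-positive real part. So Lemma~\ref{lem:prod}(b) and Taylor's theorem give
\[
\E e^{iu\Sigma^\circ}=e^{-u^2/2+r(u)}+O(\theta^2)=e^{-u^2/2}(1+r(u))+O\big(\ve^2(u^2+u^6)\big).
\]
The main term is the Fourier--Stieltjes transform of
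\[
G^\circ(x):=\Phi(x)-\tfrac12\Phi''(x)+\Pi\big(\Phi(x-\tau)-\Phi(x)+\tau\Phi'(x)\big),
\]
whose derivative is $O(1)$. Esseen's smoothing inequality~\cite[XVI.3]{Fel} says that
\[
|\p(\Sigma^\circ\le x)-G^\circ(x)|\lesssim\int_{|u|\le M/\ve}\big|\E e^{iu\Sigma^\circ}-e^{-u^2/2}(1+r(u))\big|\frac{du}{|u|}+\frac\ve M.
\]
The range $|u|\le\ve^{-1/12}$ contributes $O(\ve^{3/2})$. The rest contributes $o(\ve)$ by Lemma~\ref{lem:decay}. As $M$ is arbitrary, $\p(\Sigma^\circ\le x)=G^\circ(x)+o(\ve)$.

\textbf{Step 2: removing the truncation.} Only faces with $D^{(n)}>1$ are affected by $\tau$. By~\eqref{eq:Mecke}, their number $P$ satisfies $\E P=\Pi((1,\infty))\lesssim\ve$ and $\E[P(P-1)]\lesssim\ve^2$. Let $\Sigma_n^\circ:=\Sigma^\circ-\tau(D^{(n)})$. Then
\[
\1_{\{\Sigma\le x\}}-\1_{\{\Sigma^\circ\le x\}}=\sum_{n:\,D^{(n)}>1}\big(\1_{\{\Sigma_n^\circ+D^{(n)}\le x\}}-\1_{\{\Sigma_n^\circ+\tau(D^{(n)})\le x\}}\big)+O(P(P-1)).
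\]
Let $F_y$ be the distribution function of $\Sigma^\circ$ computed from the faces $\Xi_y$, with $m$ and $\Pi(\tau)$ unchanged. By~\eqref{eq:Mecke},
\[
\p(\Sigma\le x)-\p(\Sigma^\circ\le x)=\int_0^T\E\big[\big(F_{T-t}(x-D_t)-F_{T-t}(x-\tau(D_t))\big)\1_{\{D_t>1\}}\big]\frac{dt}t+O(\ve^2).
\]
By Step~1 and Lemma~\ref{lem:prod}(a), the characteristic function of $F_y$ tends to $e^{-u^2/2}$ uniformly in $y\in[\ve T,T]$. So $F_y\to\Phi$ uniformly for these $y$. The times $t>(1-\ve)T$ contribute $O(\ve^2)$, since $\p(D_t>1)\lesssim\ve$. We may thus replace $F_{T-t}$ by $\Phi$ at a cost $o(\ve)$. Adding $G^\circ$ gives
\[
\p(\Sigma\le x)=\Phi(x)-\tfrac12\Phi''(x)+\Pi(\varphi_x)+o(\ve).
\]
Now $\varphi_x''(0)=\Phi''(x)$ and $\varphi_x'''(0)=(1-x^2)\Phi'(x)$. By Proposition~\ref{prop:Pi}(b),
\begin{equation}\label{eq:L}
\p(\Sigma\le x)=\Phi(x)+\Lambda(x)+o(\ve),\qquad\Lambda(x):=\frac\kappa6(1-x^2)\Phi'(x)+J(\varphi_x).
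\end{equation}

\textbf{Step 3: centring at the median.} Both $\varphi_x(z)$ and $\partial_x\varphi_x(z)$ are $O(z^2\wedge1)$, so $|\Lambda|+|\Lambda'|\lesssim\ve$. By~\eqref{eq:L}, any median $x_0$ of $\Sigma$ satisfies $x_0=-\Lambda(0)/\Phi'(0)+o(\ve)$. Hence
\[
\p(\Sigma\le x_0+x)=\Phi(x)+\Lambda(x)-\Lambda(0)e^{-x^2/2}+o(\ve).
\]
Since $\varphi_x(z)-\varphi_0(z)e^{-x^2/2}=\psi(x,z)$, this is~\eqref{eq:exp}. It also gives the upper bound in~\eqref{eq:two}.

\textbf{Step 4: the lower bound.} Let $g(z):=(1+z^2/4-z^3)e^{-z^2/4}$. Then $g(0)=1$, $g'(0)=g''(0)=0$ and $g'''(0)=-6$. The function $1-g$ is non-negative on $[0,\infty)$ and bounded away from $0$ on $[1/3,\infty)$. The Fourier transform of $g$ is a polynomial times $e^{-u^2}$, so there is a Schwartz function $h$ with $\E h(N+z)=g(z)$. Integrating~\eqref{eq:L} against $h'$ gives
\begin{equation}\label{eq:test}
\E h(N)-\E h(\Sigma)=\kappa+J(1-g)+o(\ve).
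\end{equation}
If $|y|\ge1$ and $t\le y^2$, then $f(t,y)\ge y^2/(2t+|y|)\ge1/3$. So
\[
J(1-g)\gtrsim\int_{|y|\ge1}(y^2\wedge T)\,\nu(dy)\ge\ve-V(1).
\]
By~\eqref{eq:facts} with $t_0=1$, we have $\kappa\ge\frac52V(1)-o(\ve)$. The right-hand side of~\eqref{eq:test} is therefore at least $c\ve$ for large $T$, with $c>0$ absolute.

Now let $d:=\dK(\Sigma,b+aN)$. We may assume $d\le\ve$. Then~\eqref{eq:L} forces $|b|+|a-1|\lesssim\ve$. The partial derivatives of $(b,a)\mapsto\E h(b+aN)$ at $(0,1)$ are $g'(0)=0$ and $\E[Nh'(N)]=g''(0)=0$. So $\E h(b+aN)=\E h(N)+O(\ve^2)$, and
\[
d\int|h'|\ge|\E h(b+aN)-\E h(\Sigma)|\ge c\ve-O(\ve^2).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:DA}]
In the original units, \eqref{eq:j} reads
\[
2s_Tj(z)=\int_{s_Tz<|y|<(s_T^2z^2+2zx_T^2)^{1/2}}(y^2+s_T^2z^2)\,\nu(dy).
\]
As $V$ is slowly varying, $\frac34r^2\ov\nu(r)\le V(r)-V(r/2)=o(V(r))$. Hence $\sigma_0^2+\int_{|y|\le r}y^2\nu(dy)\sim V(r)$. Since $s_T\to\infty$ and $s_T=o(x_T)$, we get $j(z)=\lambda_T+o(\ve_T)$ for each $z>0$. For large $T$, slow variation also gives $j(z)\le V((1+z)x_T)/s_T\le2\ve_T\sqrt{1+z}$ for all $z>0$. Since $|\psi(x,z)|\lesssim z^2\wedge1$, dominated convergence shows that the integral in~\eqref{eq:exp} is $\lambda_T\Psi(x)+o(\ve_T)$, uniformly in $x$.

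If $\sigma^2<\infty$, then $V(x)\to\sigma^2$. So $s_T^2\sim\frac34\sigma^4\log T$, $\lambda_T=o(\ve_T)$ and $\kappa_T\sim\frac52\ve_T\sim5/\sqrt{3\log T}$. It remains to note that $\sup_xx^2\Phi'(x)=2/(e\sqrt{2\pi})$.
\end{proof}

\subsection{Sharpness of the assumption}

\begin{proof}[Proof of Proposition~\ref{prop:nec}]
We work in the original units. Suppose that $V(x)^2\ge\delta W(x)$ for some $\delta\in(0,1]$ along a sequence $x\to\infty$. Constants may now depend on $\delta$. Along this sequence put
\[
v:=V(x),\qquad T:=x^2/v,\qquad m:=-\int_{|y|>x}y\,\nu(dy),\qquad\omega:=v+|m|x.
\]
Then $v\to\infty$, $m\to0$, $x=o(T)$ and $\omega=o(T)$. We show that $c_T=O(\omega)$, and that on the scale $\omega$ the tails of $\Upsilon_T$ are heavier than Gaussian.

\textbf{Step 1.} Let $Y$ be the centred process obtained from $X_t-mt$ by deleting the jumps of modulus greater than $x$. Its function $V$ is at most $V(r\wedge x)$. Rescale $Y$ by $s=Rv$, with $R\ge1$ fixed. For large $x$, condition~\eqref{eq:norm} holds with $\eta=0$ and $\ve\le1/R$, and
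\[
\mathcal W\le s^{-2}\big(\tfrac43W(x)+v^2\log R\big)\le R^{-2}(2/\delta+\log R).
\]
Let $U$ be the length of the concave majorant of $Y$ on $[0,T]$, divided by $s$. By Lemmas~\ref{lem:prod}(b) and~\ref{lem:crude}, for $|u|\le1$,
\[
|\E e^{iuU}|\ge\exp\big(-\Pi(1-\cos uz)\big)-C\ve^2\ge\tfrac12
\]
if $R$ is large enough. Let $U'$ be an independent copy of $U$. Integrating $|\E e^{iuU}|^2$ against $(1-|u|)^+$ shows that $(2\sin(z/2)/z)^2$ has mean at least $1/4$ at $z=U-U'$. So $\p(|U-U'|\le6)\ge1/8$, and $U$ lies in some interval of length $12$ with probability at least $1/8$.

With probability $e^{-T\ov\nu(x)}\ge e^{-1}$, independently of $Y$, we have $X_t=Y_t+mt$ on $[0,T]$. Moreover,
\[
\big|\sqrt{t^2+(y+mt)^2}-\sqrt{t^2+y^2}-t(\sqrt{1+m^2}-1)\big|\le|my|.
\]
By~\eqref{eq:SB} and~\eqref{eq:Mecke}, adding the drift thus changes the length by a constant plus a term of mean modulus at most $|m|\int_0^T\sqrt{vt}\,dt/t=2|m|x$. Hence $\Upsilon_T$ lies in an interval of length $O(\omega)$ with probability at least $1/(16e)$. The normal limit forces $c_T=O(\omega)$. So there is $c>0$ such that, for each fixed $M\ge1$ and $I:=[b_T-M\omega,b_T+M\omega]$,
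\begin{equation}\label{eq:tail}
\limsup\p(\Upsilon_T\notin I)\le2e^{-cM^2}.
\end{equation}

\textbf{Step 2.} Let $\lambda:=e^{-3/\delta}$. For large $x$ we have $V(\lambda x)\le v/2$, since otherwise $W(x)\ge\frac38v^2\log(1/\lambda)>v^2/\delta$. Hence $x^2\ov\nu(\lambda x)\ge v-V(\lambda x)\ge v/2$. By~\eqref{eq:SB}, replacing $X$ by $-X$ does not change the law of $\Upsilon_T$. So we may assume that $T\nu((\lambda x,\infty))\ge1/4$.

Choose a measure $\nu^*\le\nu$ on $(\lambda x,\infty)$ with mass $1/(4T)$. Split $X$ into a compound Poisson process with L\'evy measure $\nu^*$ and an independent remainder. Then~\eqref{eq:SB} becomes $\Upsilon_T=\Upsilon^{(P)}$, where
\[
\Upsilon^{(j)}:=A+\sqrt{t_1^2+y_j^2}.
\]
Here $A$ is the total length of the faces other than the first, $y_0$ is the increment of the remainder over the first stick, and the differences $y_j-y_{j-1}>\lambda x$ are independent with law $4T\nu^*$. Given $t_1$, the variable $P$ is Poisson with mean $t_1/(4T)$ and is independent of $A$ and $(y_j)$.

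The event $E:=\{t_1\ge T/2,\ |y_0-mt_1|\le3x\}$ has probability at least $1/8$. Indeed, given $t_1$, with probability at least $e^{-1}$ the remainder has no jump of modulus greater than $x$ on this stick. In that case $y_0-mt_1$ has variance at most $x^2$ and mean at most $x/4$ in modulus, and Chebyshev's inequality applies.

On $E$ we have $|y_0|=o(T)$ and $\omega T=x^2+|m|Tx\le7x(x+|y_0|)$. If in addition $\Upsilon^{(0)}$ and $\Upsilon^{(j)}$ lie in $I$, then for large $x$,
\[
|y_j^2-y_0^2|\le2M\omega\Big(2\sqrt{T^2+y_0^2}+2M\omega\Big)\le5M\omega T\le35Mx(x+|y_0|).
\]
This implies $\big||y_j|-|y_0|\big|\le70Mx$. At most $2(140M/\lambda+1)$ indices $j$ can satisfy the last inequality. So, with $k:=\lceil300M/\lambda\rceil$, on $E$ at least one of $\Upsilon^{(0)},\dots,\Upsilon^{(k)}$ lies outside $I$. For $j\le k$ and $t_1\ge T/2$ we have $\p(P=j\,|\,t_1)\ge e^{-1/4}8^{-k}/k!$. Therefore
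\[
\liminf\p(\Upsilon_T\notin I)\ge\frac{e^{-1/4}}{8^{k+1}k!}=\exp(-O(M\log M)).
\]
For large $M$ this contradicts~\eqref{eq:tail}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AKMV} G. Alsmeyer, Z. Kabluchko, A. Marynych and V. Vysotsky, \emph{How long is the convex minorant of a one-dimensional random walk?}, Electron. J. Probab. \textbf{25} (2020), no.~105.

\bibitem{BGM} D. Bang, J. Gonz\'alez C\'azares and A. Mijatovi\'c, \emph{Asymptotic shape of the concave majorant of a L\'evy process}, Ann. H. Lebesgue \textbf{5} (2022), 779--811. arXiv:2106.09066.

\bibitem{BGM2} D. Bang, J. Gonz\'alez C\'azares and A. Mijatovi\'c, \emph{A Gaussian approximation theorem for L\'evy processes}, Statist. Probab. Lett. \textbf{178} (2021). arXiv:2104.13855.

\bibitem{BHJ} A. D. Barbour, L. Holst and S. Janson, \emph{Poisson Approximation}, Oxford University Press, 1992.

\bibitem{Bik} A. Bikelis, \emph{Estimates of the remainder term in the central limit theorem}, Litovsk. Mat. Sb. \textbf{6} (1966), 323--346.

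\bibitem{BGT} N. H. Bingham, C. M. Goldie and J. L. Teugels, \emph{Regular Variation}, Cambridge University Press, 1987.

\bibitem{CS} L. H. Y. Chen and Q.-M. Shao, \emph{A non-uniform Berry--Esseen bound via Stein's method}, Probab. Theory Related Fields \textbf{120} (2001), 236--254.

\bibitem{Fel} W. Feller, \emph{An Introduction to Probability Theory and Its Applications}, Vol.~II, 2nd ed., Wiley, 1971.

\bibitem{GM} J. Gonz\'alez C\'azares and A. Mijatovi\'c, \emph{Convex minorants and the fluctuation theory of L\'evy processes}, ALEA Lat. Am. J. Probab. Math. Stat. \textbf{19} (2022). arXiv:2105.15060.

\bibitem{GS} A. Granville and K. Soundararajan, \emph{The spectrum of multiplicative functions}, Ann. of Math. \textbf{153} (2001), 407--470.

\bibitem{Hall} P. Hall, \emph{Rates of Convergence in the Central Limit Theorem}, Pitman, 1982.

\bibitem{HB} P. Hall and A. D. Barbour, \emph{Reversing the Berry--Esseen inequality}, Proc. Amer. Math. Soc. \textbf{90} (1984), 107--110.

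\bibitem{Man} E. Manstavi\v{c}ius, \emph{The Berry--Esseen bound in the theory of random permutations}, Ramanujan J. \textbf{2} (1998), 185--199.

\bibitem{Pit} J. Pitman, \emph{Combinatorial Stochastic Processes}, Lecture Notes in Math. 1875, Springer, 2006.

\bibitem{PU} J. Pitman and G. Uribe Bravo, \emph{The convex minorant of a L\'evy process}, Ann. Probab. \textbf{40} (2012), 1636--1674.

\bibitem{Sato} K. Sato, \emph{L\'evy Processes and Infinitely Divisible Distributions}, Cambridge University Press, 1999.

\bibitem{Zac} V. Zacharovas, \emph{Voronoi summation formulae and multiplicative functions on permutations}, Ramanujan J. \textbf{24} (2011). arXiv:1004.3625.

\end{thebibliography}

\end{document}
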